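# High-contrast fibered composites without convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellieud computed the effective energy of a Norton–Hoff solid reinforced by a periodic array of thin stiff fibers, for strictly convex potentials with a common growth exponent $p>1$. We remove convexity from both phases, in all the regimes of his theorem. We also allow fibers with a larger growth exponent. At the critical radius we include the endpoint $p=1$ and Poisson-distributed fibers. The planar cell formulas of the convex theory become false and are replaced by problems on infinite cylinders. For $p=2$ the capacitary density is always convex, and for convex potentials it is given by a minimum problem on a circle.

## 1. Introduction and results

### 1.1. The problem and previous work

Let $\omega,S\subset\mathbb R^2$ be bounded Lipschitz domains and $\Omega=\omega\times(0,L)$. Write $x=(x',x_3)$, identify $\mathbb R^2$ with $e_3^\perp$, and let $D_s(t)$ be the disc of centre $t$ and radius $s$, with $D_s=D_s(0)$. We normalize $S$ to have centroid $0$ and $\bar S\subset D_{1/2}$. Given finite sets $\mathcal P_\varepsilon\subset\omega$ and radii $r=r_\varepsilon\ll\varepsilon$, the fibers occupy
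$$\mathcal T_\varepsilon=\Omega\cap\bigcup_{t\in\mathcal P_\varepsilon}(t+rS)\times(0,L).$$
Let $X$ be the space of $u\in L^p(\Omega;\mathbb R^3)$ whose extension by zero to $x_3<0$ has symmetric gradient $e(u)\in L^p$. For $p>1$ these are the $W^{1,p}$ fields vanishing on $\omega\times\{0\}$. Set
$$F_\varepsilon(u)=\int_{\Omega\setminus\mathcal T_\varepsilon}f(e(u))+l_\varepsilon\int_{\mathcal T_\varepsilon}g(e(u))$$
on $X$, and $F_\varepsilon=\infty$ elsewhere in $L^p$.

To my knowledge, the best previous result is Bellieud's [B, Theorem 1 and Remark 1(i)]. It identifies the Γ-limit for periodic fibers and strictly convex $f,g$ of the same growth $p\in(1,\infty)$. For $p=2$ its capacitary density is obtained by an indirect argument and is computed only for isotropic quadratic $f$. Extensions to well-separated and hard-core random arrays are stated in [B, §4]. Earlier work treats convex scalar problems [BB, BLO], isotropic linear elasticity [BG], and the particular case of Saint Venant–Kirchhoff materials [EJ].

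General nonconvex energies have been treated for point-like Dirichlet holes [AB, S, SZZ]. In that setting Brusca and Fusco [BF] recently proved that the capacitary density is convex at the critical exponent. These results do not cover fibers, which move, carry their own energy, and allow oscillations along their axes. In [B] such oscillations are removed by Jensen's inequality.

This paper adds the following.

1. Neither $f$ nor $g$ needs to be convex or quasiconvex.
2. Their exponents may be any $1\le p\le q<\infty$. For $p=1$ we treat only the critical radius.
3. At the critical radius, the centres may form any stationary ergodic simple point process of finite intensity. Fibers may overlap.
4. For $p=2$ and convex $f$, the capacitary density has a one-dimensional formula.

### 1.2. Hypotheses

Let $1\le p\le q<\infty$. Put $\Lambda(s)=s^{p-2}$ if $p\ne2$, and $\Lambda(s)=|\log s|$ if $p=2$. With $k_\varepsilon=l_\varepsilon r^2|S|/\varepsilon^2$, assume as in [B] that the following limits exist:
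$$\gamma=\lim\frac1{\varepsilon^2\Lambda(r)}\in(0,\infty],\qquad k=\lim k_\varepsilon\in(0,\infty],\qquad\kappa=\lim r^qk_\varepsilon\in[0,\infty].$$
The critical case $\gamma<\infty$ forces $p\le2$. If $p=1$ we assume $\gamma<\infty$.

The functions $f,g\ge0$, defined on symmetric matrices, satisfy:

**(E1)** $f(M)\ge C^{-1}|M|^p-C$ and $|f(M)-f(M')|\le C(1+|M|+|M'|)^{p-1}|M-M'|$. The same holds for $g$ with exponent $q$.

**(E2)** If $\gamma<\infty$, then $f_\infty(M)=\lim_{s\to\infty}s^{-p}f(sM)$ exists.

**(E3)** If $k=\infty$, then $C^{-1}|M|^q\le g(M)\le C|M|^q$. If $0<\kappa<\infty$, then $g$ is positively $q$-homogeneous.

These follow from the hypotheses of [B]. In particular, for $\kappa>0$, [B, (3.8)] requires $|s^{-p}g(sM)-g^{0,p}(M)|\le\varpi(s)|M|^p$ for all $M$, with $g^{0,p}$ homogeneous and $\varpi(0+)=0$. Replacing $M$ by $M/s$ shows that $g=g^{0,p}$.

Let $d(t)$ be the distance from $t$ to the nearest other centre. We assume:

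**(P1)** $\varepsilon^2\sum_{t\in\mathcal P_\varepsilon}\delta_t\rightharpoonup n\,dx'$ as measures on $\bar\omega$, with $n\in L^\infty(\omega)$.

**(P2)** $\lim_{N\to\infty}\limsup_{\varepsilon\to0}\varepsilon^2\#\{t:\#(\mathcal P_\varepsilon\cap D_{2\varepsilon}(t))>N\}=0$.

**(P3)** If $\gamma<\infty$, there are $R=R_\varepsilon\to0$ with $\varepsilon^2\Lambda(R)\to0$ and $\varepsilon^2\#\{t:d(t)<2R\}\to0$. If $\gamma=\infty$, then $\operatorname{ess\,inf}n>0$ and $d(t)\ge2r$ for all $t$.

The periodic array of [B] satisfies these with $n=1$.

### 1.3. The limit

We write $\operatorname{av}_A$ for the mean over $A$, $\odot$ for the symmetrized tensor product, and a dot for $d/dx_3$. "Periodic" means $T$-periodic in $x_3$ for some $T>0$. Infima run over all periods.

For $\xi=(a,K)\in\mathbb R\times\mathbb R^3$, put $M_\xi(x')=(ae_3+K\times x')\odot e_3$ and
$$G(\xi)=\inf\big\{\operatorname{av}_{S\times(0,T)}g(M_\xi+e(z)):z\text{ periodic}\big\}.$$

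Suppose $\gamma<\infty$. For periodic $z$ vanishing for large $|x'|$, put
$$\mathcal E(z)=\frac1T\int_{\mathbb R^2\times(0,T)}f_\infty(e(z)).$$
For $b=(a,\theta)\in\mathbb R^3\times\mathbb R$, let $\ell_b(x')=a+\theta e_3\times x'$. If $p<2$, define
$$c(b)=\inf\{\mathcal E(z):z=\ell_b\text{ on }S\times\mathbb R\}.$$
If $p=2$, define
$$\operatorname{Cap}(a,s)=\inf\{\mathcal E(z):z=a\text{ for }|x'|<s,\ z=0\text{ for }|x'|>1\},$$
$$c(a)=c(a,0)=\lim_{s\to0}|\log s|\operatorname{Cap}(a,s),\tag{1}$$
and $c(a,\theta)=\infty$ for $\theta\ne0$.

Put $\mathcal C=\gamma c$ if $\gamma<\infty$. If $\gamma=\infty$, put $\mathcal C(0)=0$ and $\mathcal C=\infty$ elsewhere.

A *profile* is a pair $(v,\theta)\in L^p(0,L;\mathbb R^3\times\mathbb R)$ subject to the constraints below. In regime C it includes the further unknown $Z$. Here $W_b^{1,q}$ denotes the $W^{1,q}(0,L)$ maps vanishing at $0$.

| Regime | Constraints | Energy $\mathcal G$ |
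|---|---|---|
| A: $k<\infty$ | $Z:=(v_3,\theta e_3)\in W_b^{1,q}$ | $k\int_0^LG(\dot Z)$ |
| B: $k=\infty$, $\kappa=0$ | $v_3=\theta=0$ | $0$ |
| C: $0<\kappa<\infty$ | $Z=(w,\Theta)\in W_b^{1,q}$, $\dot v=\Theta\times e_3$, $v(0)=0$, $\theta=0$ | $\kappa\int_0^LG(\dot Z)$ |
| D: $\kappa=\infty$ | $v=0$, $\theta=0$ | $0$ |

For $U\in L^p(0,L;\mathbb R^3)$ and $u\in L^p(\Omega;\mathbb R^3)$, set
$$H(U)=\inf_{\text{profiles}}\Big\{\int_0^L\mathcal C(v-U,\theta)+\mathcal G\Big\},\qquad\mathcal H(u)=\int_\omega H(u(x',\cdot))\,n(x')\,dx'.$$

Finally, let $\bar F_0$ be the $L^p$ lower semicontinuous envelope of the unreinforced energy $\int_\Omega f(e(u))$, $u\in X$. For $p>1$, the relaxation theorem [D, Ch. 9] and Korn's inequality show that $\bar F_0(u)=\int_\Omega Qf(e(u))$ on $X$ and $\bar F_0=\infty$ elsewhere. Here $Qf(M)=\inf_{\varphi\in C_c^\infty((0,1)^3)}\int_{(0,1)^3} f(M+e(\varphi))$.

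**Theorem 1.** *Under (E1)–(E3) and (P1)–(P3), the functionals $F_\varepsilon$ are equicoercive and Γ-converge in $L^p(\Omega;\mathbb R^3)$ to*
$$F=\bar F_0+\mathcal H.$$
*Consequently, for a load $\mathbf f\in L^{p'}$ (sufficiently small if $p=1$), almost minimizers of $F_\varepsilon(u)-\int\mathbf f\cdot u$ converge along subsequences to minimizers of $F(u)-\int\mathbf f\cdot u$, and the infima converge. For $p>1$ the convergence is also weak in $W^{1,p}$.*

**Theorem 2.**

1. *$G$ is convex, and $G(\cdot,0)$ is the convex envelope of $\bar g(a)=\min\{g(M):M_{33}=a\}$.*
2. *For $p=2$, the limit (1) exists and is convex in $a$.*
3. *If $p=2$ and $f_\infty$ is convex, then, with $\nu=(\cos\alpha,\sin\alpha,0)$ and $\nu^\perp=e_3\times\nu$,*
$$c(a)=\min_{\phi\in H^1(\mathbb R/2\pi\mathbb Z;\mathbb R^3)}\int_0^{2\pi}f_\infty(-a\odot\nu+\phi'\odot\nu^\perp)\,d\alpha.\tag{2}$$
*Moreover $0\le|\log s|\operatorname{Cap}(a,s)-c(a)\le C|a|^2/|\log s|$ for small $s$.*

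For convex $f,g$, averaging competitors in $x_3$ makes the cell problems planar. With $q=p$ and $n=1$, $F$ is then the limit found in [B], where angular variables carry a normalizing factor $2/\operatorname{diam}S$. Section 6 also extends the assertions of [B, Theorem 1] about the fiber variables.

The proof borrows several ideas: the choice of a low-energy annulus [AB], the approximation of a displacement by a rod field [G], the distribution of energy over scales at the critical exponent [S, BF], and the removal of clusters of small capacity [GHV]. Part 1 of Theorem 2 is analogous to the string energy of [ABP], and (2) to the self-energy of a dislocation [GLP]. The main new steps are Lemmas 3–5, which replace Jensen's inequality along the fiber.

## 2. Tools

Subsequences are not relabelled. Let $A_\rho=D_\rho\setminus\bar D_{\rho/2}$. Let $\chi_\rho\in C_c^\infty(D_\rho;[0,1])$ equal $1$ on $D_{\rho/2}$, with $|\nabla\chi_\rho|\le C/\rho$. A field on $\{x_3<L\}$ is *clamped* if it vanishes for $x_3<0$.

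Write $LD^p=\{u\in L^p:e(u)\in L^p\}$. On a bounded Lipschitz domain, for $1\le p<\infty$:

- smooth fields are dense in $LD^p$, which embeds compactly in $L^p$;
- every field has an extension to $\mathbb R^3$ of comparable norm;
- the $L^p$ distance from $u$ to the rigid motions is at most $C\|e(u)\|_p$.

For $p>1$ these follow from Korn's inequality. For $p=1$ see [T, Ch. II, §1]; the extension is obtained by lifting the $L^1$ trace with Gagliardo's theorem. By a partition of unity in $x_3$, a $T$-periodic field on $S\times\mathbb R$ has a periodic extension supported in $D_1\times\mathbb R$, with a norm bound independent of $T\ge1$.

If $z$ is clamped or periodic and vanishes for $|x'|>\rho$, then
$$\|z\|_p\le C\rho\|e(z)\|_p.\tag{3}$$
To see this, integrate $\partial_\nu(z\cdot\nu)=e(z)\nu\cdot\nu$ along lines with directions $\nu=e_1,e_2,e_1+e_3$.

By (E1) and Young's inequality, for every $\delta>0$,
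$$f(M+M')\le(1+\delta)f(M)+\delta+C_\delta|M'|^p.\tag{4}$$
The same holds for $g$ and $G$ with exponent $q$. Without the additive $\delta$, it holds for $f_\infty$ and, by adding competitors, for $c$ on its domain. In particular $G$ and $c$ are continuous there. Also, (E1) and (E2) give $f_\infty(M)\simeq|M|^p$ and
$$|f(M)-f_\infty(M)|\le\delta|M|^p+C_\delta.\tag{5}$$

When $\gamma<\infty$, we replace $R$ by $\min(R,r^{3/4})$ if $p<2$, and by $\min(R,\varepsilon^2)$ if $p=2$. This preserves (P3) and gives $r\ll R\ll\varepsilon$. When $\gamma=\infty$, we set $R=r$ and use the convention $f_\infty=C_0|\cdot|^p$, where $f\le C_0(1+|\cdot|^p)$.

Put $[u]_{p,A}^p=\int_0^L\operatorname{av}_A|u|^p\,dx_3$. A *rod field* has the form $V(x_3)+\Theta(x_3)\times x'$. For a fixed bounded planar domain $A$,
$$e(V+\Theta\times x')=(\dot V-\Theta\times e_3+\dot\Theta\times x')\odot e_3,\qquad[V+\Theta\times x']_{p,\rho A}\simeq\|V\|_p+\rho\|\Theta\|_p.\tag{6}$$

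The next lemma holds for every exponent in $[1,\infty)$, with the same operator $P$.

**Lemma 1.** *Let $A$ be a bounded Lipschitz planar domain. To each field $u$ locally in $LD^p$ on $\rho A\times(-\infty,L)$ one can associate a smooth rod field $Pu=V+\Theta\times x'$ with the following properties. Put*
$$O_\tau=\rho A\times(\tau-3\rho,\tau),\quad m(\tau)^p=\operatorname{av}_{O_\tau}|e(u)|^p,\quad\mathcal R_\tau(x)=V(\tau)+\Theta(\tau)\times(x-\tau e_3).$$
*Then*
$$|\dot V-\Theta\times e_3|(\tau)+\rho|\dot\Theta|(\tau)+\rho^{-1}\big(\operatorname{av}_{O_\tau}|u-\mathcal R_\tau|^p\big)^{1/p}\le Cm(\tau).\tag{7}$$
*If $u$ is clamped, so is $Pu$, and*
$$\|\dot V-\Theta\times e_3\|_p+\rho\|\dot\Theta\|_p+\rho^{-1}[u-Pu]_{p,\rho A}\le C[e(u)]_{p,\rho A}.\tag{8}$$

*Proof.* Scale to $\rho=1$. Let $\Pi_\sigma$ be the $L^2(A\times(\sigma-1,\sigma))$ projection onto rigid motions; it extends to $L^1$. Fix $\eta\in C_c^\infty(0,1)$ of integral one and set
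$$Pu(x)=\int\eta(x_3-\sigma)(\Pi_\sigma u)(x)\,d\sigma.$$
On $[\tau-1,\tau]$, the functions $V,\Theta,\dot V,\dot\Theta$ are bounded by $C\|u\|_{L^1(O_\tau)}$. Hence the left side of (7) and $\|u-Pu\|_{L^p(A\times(\tau-1,\tau))}$ are at most $C\|u\|_{L^p(O_\tau)}$. Since $P$ fixes rigid motions, both are unchanged when a rigid motion is subtracted from $u$. They are therefore at most $Cm(\tau)$. Integrating in $\tau$, or summing over $\tau=L,L-1,\dots$, gives (8). ∎

**Lemma 2.** *If $u$ is clamped, $U\in L^p(0,L;\mathbb R^3)$ and $s\le\varepsilon/2\le1/4$, then*
$$[u-U]_{p,D_s}^p\le C[u-U]_{p,D_\varepsilon}^p+C(\Lambda(s)+\Lambda(\varepsilon))\int_{D_\varepsilon\times(0,L)}|e(u)|^p.$$

*Proof.* Take $P$ on $D_\varepsilon$. By (6), $[Pu-U]_{p,D_s}\le C[Pu-U]_{p,D_\varepsilon}$, which obeys the required bound by (8). It remains to estimate $z=\chi_\varepsilon(u-Pu)$. By (6) and (8), $\|e(z)\|_p\le C\|e(u)\|_{L^p(D_\varepsilon\times(0,L))}$.

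If $p=1$, the lines used for (3) cross $D_s\times\mathbb R$ in length at most $Cs$. Thus $[z]_{1,D_s}\le Cs^{-1}\|e(z)\|_1$.

If $p>1$, Hölder's inequality along rays gives, on each cross-section,
$$\operatorname{av}_{D_s}|z|^p\le C(\Lambda(s)+\Lambda(\varepsilon))\int_{D_\varepsilon}|\nabla_{x'}z|^p.$$
Integrate in $x_3$ and apply Korn's inequality on the fixed cylinder $D_1\times(0,L)$. ∎

The same line and ray estimates, applied to the $x_3$-average of a competitor, give $c(b)\ge C^{-1}|b|^p$.

## 3. The cell problems

### 3.1. The fiber

**Lemma 3.** *The function $G$ is convex and $C^{-1}|\xi|^q-C\le G(\xi)\le C(1+|\xi|^q)$. Apply Lemma 1 on $S$, with $\rho=1$ and exponent $q$, and put $Z=(V_3,\Theta)$. If $T=\tau_1-\tau_0\ge2$, then*
$$T\,G\Big(\frac{Z(\tau_1)-Z(\tau_0)}T\Big)\le\int_{\tau_0}^{\tau_1}\operatorname{av}_Sg(e(u))+C\big(1+m(\tau_0)^q+m(\tau_1)^q\big).\tag{9}$$

*Proof.* The field $u_\xi=ax_3e_3+\frac12x_3^2K\times e_3+x_3K\times x'$ has strain $M_\xi$, and
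$$u_\xi(x+Te_3)-u_\xi(x)=Tae_3+\tfrac12T^2K\times e_3+TK\times x.\tag{10}$$

Using cutoffs in $x_3$, construct $\hat u$ equal to $\mathcal R_{\tau_0}$ near $x_3=\tau_0-1$, to $u$ on $(\tau_0,\tau_1-2)$, and to $\mathcal R_{\tau_1}$ near $x_3=\tau_1-1$. By (7), $\int_{\tau_0-1}^{\tau_1-1}\operatorname{av}_Sg(e(\hat u))$ is at most the right side of (9).

Let $\xi=(Z(\tau_1)-Z(\tau_0))/T$. Then $\mathcal R_{\tau_1}(x+Te_3)-\mathcal R_{\tau_0}(x)$ differs from (10) by a constant horizontal vector, which we write as $TK_0\times e_3$. Hence $\hat u-u_\xi-K_0\times x$ extends $T$-periodically and is a competitor for $G(\xi)$. This proves (9).

By extension and mollification, smooth $z$ suffice in the definition of $G$. For $u=u_\xi+z$ with such a $z$, the function $m$ is bounded, so (7) and (10) give $Z(\tau)=\tau\xi+O(1)$. Since $|\dot Z|\le Cm$, we obtain $|\xi|^q\le C\operatorname{av}|M_\xi+e(z)|^q$. This gives the lower growth bound, and $z=0$ gives the upper one.

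For convexity, take a smooth $u$ equal to $u_{\xi_1}+z_1$ for $x_3<-1$ and to $u_{\xi_2}+z_2$ for $x_3>1$. Apply (9) with $\tau_0=-\lambda T$ and $\tau_1=(1-\lambda)T$. Divide by $T$, let $T\to\infty$, and minimize over $z_1,z_2$. ∎

*Proof of Theorem 2(1).* Every constant strain with $M_{33}=a$ equals $M_{(a,0)}+e(z)$ for some $z$ linear in $x'$. Thus the convex function $G(\cdot,0)$ is at most $\bar g$. It is at least the convex envelope of $\bar g$ by Jensen's inequality, since $e_{33}(z)$ has mean zero for periodic $z$. ∎

### 3.2. The capacity for $p<2$

**Lemma 4.** *Let $p<2$, let $I$ be an interval with $|I|\ge r$, and let $\zeta\in LD^p$ have compact support in $\mathbb R^2\times I$. For every $b\in\mathbb R^4$ and $\delta>0$,*
$$|I|c(b)\le(1+\delta)r^{p-2}\int f_\infty(e(\zeta))+C_\delta\int_I\operatorname{av}_{rS}\big(|\zeta-\ell_b(x'/r)|^p+r^p|e(\zeta)|^p\big).$$

*Proof.* Scale to $r=1$ and periodize $\zeta$. Subtract from it the periodic extension of $(\zeta-\ell_b)|_{S\times\mathbb R}$ described in Section 2. The result is admissible for $c(b)$, and (4) gives the estimate. ∎

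### 3.3. The capacity for $p=2$

Here energy is spread over a wide range of radii, so the fiber's motion need not be nearly constant on the relevant length scales. The next lemma shows that its mean alone gives a sharp lower bound, although $f_\infty$ is not convex.

For the moment define $c(a)$ by (1) with $\limsup$. Logarithmic cutoffs show that it is finite and satisfies (4).

**Lemma 5.** *Let $z\in H^1_{\rm loc}$ be $T$-periodic and vanish for $|x'|>1$. Put $a=\operatorname{av}_{sS\times(0,T)}z$. Then*
$$c(a)\le(1+o(1))|\log s|\,\mathcal E(z)\qquad(s\to0),$$
*uniformly in $z$ and $T$.*

*Proof.* Let $\lambda=|\log s|$. By homogeneity assume $\lambda\mathcal E(z)=1$. In this proof $\|\cdot\|$ is the $L^2$ norm per unit length in $x_3$. Integration by parts gives $\|\nabla z\|^2\le2\|e(z)\|^2\le C/\lambda$, and the ray estimate gives $|a|\le C$.

*Step 1: flattening the core.* For some $\sigma=2^js$ with $1\le j\le\sqrt\lambda$, we have $\|\nabla z\|_{A_\sigma}^2\le C\lambda^{-3/2}$. Put $a_1(x_3)=\operatorname{av}_{A_\sigma}z(\cdot,x_3)$ and $z_1=z+\chi_\sigma(a_1-z)$. Poincaré's inequality on $A_\sigma$ gives
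$$z_1=a_1(x_3)\text{ on }D_s\times\mathbb R,\qquad\mathcal E(z_1)\le\lambda^{-1}+C\lambda^{-3/2},\qquad s\|\dot a_1\|\le C\lambda^{-3/4}.$$
Let $\bar a_1$ be the mean of $a_1$. Comparing means on consecutive annuli gives $|\bar a_1-a|\le C\sqrt j\,\|\nabla z\|\le C\lambda^{-1/4}$. It therefore suffices to prove $c(\bar a_1)\le1+o(1)$.

*Step 2: superposing scales.* Let $\mu=\lceil1/s\rceil$. For an integer $N$ and shifts $\tau_j$, define the $T$-periodic field
$$W(x)=\frac1N\sum_{j=0}^{N-1}z_1(\mu^jx+\tau_je_3).$$
On the shell $\mu^{-j-1}<|x'|<\mu^{-j}$, the terms of index $i>j$ vanish. On $D_{\mu^{-j}}\times\mathbb R$, those of index $i<j$ equal $a_1(\mu^ix_3+\tau_i)$. The gradient of their sum has norm there at most
$$C\sum_{i<j}\mu^{i-j}\|\dot a_1\|\le Cs\|\dot a_1\|\le C\lambda^{-3/4}.$$
This bound also holds for $j=N$, that is, on the core. Since $\mathcal E$ is invariant under dilations, (4) yields
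$$\mathcal E(W)\le\frac{1+o(1)}{N\lambda},\tag{11}$$
uniformly in $N$ and in the shifts.

*Step 3: removing the fluctuation.* Fix $s$ and $z$, and let $N\to\infty$. On the core $|x'|<\mu^{-N}$ we have $W=\bar a_1+\beta(x_3)$, where
$$\beta(x_3)=\frac1N\sum_j(a_1-\bar a_1)(\mu^jx_3+\tau_j).$$
For independent uniform shifts in $(0,T)$, the expectation of $\|\beta\|^2$ is $\|a_1-\bar a_1\|^2/N$. We can thus fix shifts with $\|\beta\|^2=O(1/N)$. Also $\mu^{-N}\|\dot\beta\|=O(1/N)$.

Let $s_N=\mu^{-N}e^{-\sqrt N}$. Let $\psi$ be the logarithmic cutoff equal to $1$ on $D_{s_N}$ and $0$ outside $D_{\mu^{-N}}$. Since $\int|\nabla\psi|^2=2\pi/\sqrt N$, we have $\|\nabla(\psi\beta)\|^2=O(N^{-3/2})$.

The field $W-\psi\beta$ is admissible for $\operatorname{Cap}(\bar a_1,s_N)$, and $|\log s_N|\sim N\log\mu$. By (4) and (11),
$$\limsup_{N\to\infty}|\log s_N|\operatorname{Cap}(\bar a_1,s_N)\le(1+o(1))\frac{\log\mu}\lambda=1+o(1).$$
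The left side equals $c(\bar a_1)$, because $\operatorname{Cap}$ is monotone in the radius and $\log s_{N+1}/\log s_N\to1$. ∎

*Proof of Theorem 2(2).* Applying Lemma 5 to competitors for $\operatorname{Cap}(a,s)$ shows that the limsup in (1) is at most the liminf.

Now take competitors for $\operatorname{Cap}(a,s)$ and $\operatorname{Cap}(\tilde a,s)$. Use them on adjacent intervals of lengths $\vartheta T$ and $(1-\vartheta)T$, cut each off within unit distance of the endpoints, and periodize. As $T\to\infty$, Lemma 5 gives
$$c(\vartheta a+(1-\vartheta)\tilde a)\le(1+o(1))|\log s|\big(\vartheta\operatorname{Cap}(a,s)+(1-\vartheta)\operatorname{Cap}(\tilde a,s)\big).$$
Let $s\to0$. ∎

*Proof of Theorem 2(3).* By Jensen's inequality, competitors may be taken independent of $x_3$. With $\lambda=|\log s|$ and coordinates $x'=e^\tau\nu(\alpha)$,
$$\mathcal E(z)=\int_{-\lambda}^0\int_0^{2\pi}f_\infty(\partial_\tau z\odot\nu+\partial_\alpha z\odot\nu^\perp)\,d\alpha\,d\tau.$$
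Jensen's inequality in $\tau$ bounds $\lambda\mathcal E(z)$ below by the integral in (2) with $\phi=\int_{-\lambda}^0z\,d\tau$.

Conversely, by convexity and coercivity, (2) has a minimizer of mean zero with $\|\phi\|_{H^1}\le C|a|$. Test with $z=\lambda^{-1}(-\tau a+\eta(\tau)\phi(\alpha))$, where $\eta(\tau)=\min(1,-\tau,\tau+\lambda)$. The two end layers contribute at most $C|a|^2/\lambda^2$. ∎

## 4. The lower bound

### 4.1. One fiber

Place a fiber at the origin. Let $u_\varepsilon$ be clamped on $D_\varepsilon\times(-\infty,L)$, and put
$$B_\varepsilon=\varepsilon^{-2}\int_{D_\varepsilon\times(0,L)}|e(u_\varepsilon)|^p.$$

Suppose $\gamma<\infty$. Fix integers $J_\varepsilon\to\infty$, the same for all fibers, so slowly that $\varepsilon^2\Lambda(2^{-J_\varepsilon}R)\to0$. Choose $\rho=2^{-j}R$, $0\le j<J_\varepsilon$, with
$$\int_{A_\rho\times(0,L)}|e(u_\varepsilon)|^p\le\varepsilon^2B_\varepsilon/J_\varepsilon.$$
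Then $\varepsilon^2\Lambda(\rho)\to0$, and hence $\rho\gg r$. Let $P^{\rm o}$ be the operator of Lemma 1 on $A_\rho$, and define the boundary layer
$$z_\varepsilon=\chi_\rho(u_\varepsilon-P^{\rm o}u_\varepsilon).$$
By (6) and (8),
$$\int_{D_\rho\times(0,L)}|e(u_\varepsilon-z_\varepsilon)|^p\le C\varepsilon^2B_\varepsilon/J_\varepsilon,\qquad\int|e(z_\varepsilon)|^p\le C\varepsilon^2B_\varepsilon.\tag{12}$$
If $\gamma=\infty$, set $z_\varepsilon=0$. In both cases define
$$E_\varepsilon=\varepsilon^{-2}\int f_\infty(e(z_\varepsilon))+k_\varepsilon\int_0^L\operatorname{av}_{rS}g(e(u_\varepsilon)).\tag{13}$$

**Proposition 6.** *If, along a sequence, $B_\varepsilon$ is bounded and $[u_\varepsilon-U]_{p,D_\varepsilon}\to0$ for some $U\in L^p(0,L;\mathbb R^3)$, then $\liminf E_\varepsilon\ge H(U)$.*

*Proof.* We may assume that both terms of (13) have finite limits, $E^{\rm cap}$ and $E^{\rm fib}$. For functions extended by zero to $x_3<0$, write $v^h(\tau)=\operatorname{av}_{(\tau-h,\tau)}v$. Its derivative is $\Delta_hv=(v-v(\cdot-h))/h$.

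*Step 1: compactness.* The quantity $[e(u_\varepsilon)]_{q,rS}^q$ is bounded, and is $O(1/k_\varepsilon)$ if $k=\infty$. Let $V_\varepsilon+\Theta_\varepsilon\times x'$ be given by Lemma 1 on $rS$, and put $\Gamma_\varepsilon=\dot V_\varepsilon-\Theta_\varepsilon\times e_3$. By (6), (8) and Lemma 2,
$$\limsup\big(\|V_\varepsilon-U\|_p^p+\|r\Theta_\varepsilon\|_p^p\big)\le C/\gamma.\tag{14}$$
Use (8) and (14) in the identity
$$\Theta_\varepsilon\times e_3=(\Theta_\varepsilon-\Theta_\varepsilon^h)\times e_3+\Delta_hV_\varepsilon-\Gamma_\varepsilon^h.$$
Its right side has norm at most $C(h/r+1/h+1)$. Taking $h=\sqrt r$ gives
$$\|\Theta_\varepsilon\times e_3\|_p+\|\dot V_\varepsilon\|_p\le Cr^{-1/2}.\tag{15}$$
By (8), (15) and the compactness of $W^{1,q}\subset L^q$, a subsequence satisfies, strongly in $L^q(0,L)$:

- in regimes A and B, $Z_\varepsilon:=(V_{\varepsilon3},r\Theta_\varepsilon)\to Z=(v_3,\theta e_3)$, with $Z=0$ in regime B;
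- in regimes C and D, $Z_\varepsilon:=(V_{\varepsilon3}/r,\Theta_\varepsilon)\to Z=(w,\Theta)$ and $V_\varepsilon\to v=\int_0^{\,\cdot}\Theta\times e_3$, with $Z=0$ in regime D. Here we put $\theta=0$.

If $q>1$, then $Z\in W_b^{1,q}$.

*Step 2: the fiber energy.* In regime A, fix $h>0$ and apply (9) to $u_\varepsilon(rx)/r$ on $((\tau-h)/r,\tau/r)$. Integration over $\tau\in(0,L)$ gives
$$\int_0^LG(\Delta_hZ_\varepsilon)\le\int_0^L\operatorname{av}_{rS}g(e(u_\varepsilon))+hg(0)+Cr/h.$$
Therefore
$$k\int_0^LG(\Delta_hZ)\le E^{\rm fib}+Ch.\tag{16}$$
In regime C, the same argument for $u_\varepsilon/r$ and the homogeneity of $g$ give (16) with $\kappa$ in place of $k$. If $q>1$, we may let $h\to0$ and obtain $\mathcal G\le E^{\rm fib}$.

If $\gamma=\infty$, then $q\ge p>1$, and (14) gives $V_\varepsilon\to U$ and $\theta=0$. This finishes that case. From now on $\gamma<\infty$.

*Step 3: the boundary layer on the fiber.* Lemma 2 with $s=\rho$ and (8) on $A_\rho$ give $[P^{\rm o}u_\varepsilon-U]_{p,A_\rho}\to0$. By (6), the same holds on $rS$. Moreover,
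$$r^p[e(P^{\rm o}u_\varepsilon)]_{p,rS}^p\le Cr^p\varepsilon^2\rho^{-2}\to0.$$
Put $b_\varepsilon=(V_\varepsilon-U,r\Theta_{\varepsilon3})$, which is bounded in $L^p$. Using (8) on $rS$ and (15), we obtain
$$[z_\varepsilon-\ell_{b_\varepsilon}(x'/r)]_{p,rS}+r[e(z_\varepsilon)]_{p,rS}\to0.\tag{17}$$

*Step 4: the case $p<2$.* Divide $(0,L)$ into equal intervals $I$ of length comparable to $r^{2/3}$. Let $\bar b_\varepsilon$ equal the mean of $b_\varepsilon$ on each. By (8) and (15), and since $U$ is fixed, $\|\bar b_\varepsilon-b_\varepsilon\|_p\to0$.

Choose $\varphi_I\in C_c^\infty(I;[0,1])$ equal to $1$ except on a fraction $r^{1/24}$ of $I$, with $|\dot\varphi_I|\le Cr^{-17/24}$. Apply Lemma 4 to $\varphi_Iz_\varepsilon$ and $\bar b_\varepsilon|_I$, and sum over $I$. The terms on $rS$ have sum $o(1)$ by (17). Since $\rho\le r^{3/4}$, (3) and (12) give
$$r^{p-2}\sum_I\|\dot\varphi_Iz_\varepsilon\|_p^p\le Cr^{p/24}.$$
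Also $f_\infty(\varphi_IM)\le f_\infty(M)$ by homogeneity. Hence (4) gives
$$\limsup\gamma\int_0^Lc(b_\varepsilon)\le E^{\rm cap}.\tag{18}$$

In regimes A and B, test $H(U)$ with the profile $((V_{\varepsilon1},V_{\varepsilon2},v_3^h),\theta^h)$. In regimes C and D use $(v^h,0)$, together with $Z^h$. These are admissible even when $q=1$. Let $\varepsilon\to0$ and then $h\to0$. By (4) for $c$, (16) and (18), we get $H(U)\le E^{\rm cap}+E^{\rm fib}$.

*Step 5: the case $p=2$.* We may assume $V_\varepsilon\rightharpoonup v$ in $L^2$. By Korn's inequality, $\|\nabla z_\varepsilon\|_2\le C\varepsilon$. Poincaré's inequality on $rS$ then gives $[z_\varepsilon-\operatorname{av}_{rS}z_\varepsilon]_{2,rS}\to0$, so (17) forces $\theta=0$.

Fix an interval $I\subset(0,L)$ and $\varphi\in C_c^\infty(I;[0,1])$. Apply Lemma 5 with $s=r$ to the periodization of $\varphi z_\varepsilon$. By (3), $|\log r|\,\|\dot\varphi z_\varepsilon\|_2^2\to0$. Thus (17) gives
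$$\gamma|I|\,c\big(\operatorname{av}_I\varphi(v-U)\big)\le\liminf\varepsilon^{-2}\int_{\mathbb R^2\times I}f_\infty(e(z_\varepsilon)).$$
Let $\varphi\uparrow1$, sum over a partition of $(0,L)$, and refine the partition. This yields $\gamma\int c(v-U)\le E^{\rm cap}$. Step 2 completes the proof. ∎

### 4.2. Summation over the fibers

Since $l_\varepsilon\to\infty$ and $q\ge p$, we have $F_\varepsilon(u)\ge C^{-1}\|e(u)\|_p^p-C$. Also $\|u\|_p\le C\|e(u)\|_p$ on $X$. This proves equicoercivity, with or without the loads in Theorem 1.

Let $u_\varepsilon\to u$ in $L^p$, with $F_\varepsilon(u_\varepsilon)$ converging to a finite limit. Then
$$\int_{\mathcal T_\varepsilon}f(e(u_\varepsilon))\le C(|\mathcal T_\varepsilon|+1/l_\varepsilon)\to0.$$

Fix $N$. Retain only the centres $t$ with $D_\varepsilon(t)\subset\omega$, $d(t)\ge2R$ and $\#(\mathcal P_\varepsilon\cap D_{2\varepsilon}(t))\le N$. Their discs $D_R(t)$ are disjoint, and their discs $D_\varepsilon(t)$ overlap at most $N$ times. Along a subsequence, their empirical measures $\varepsilon^2\sum\delta_t$ converge to $\mu_N=n_Ndx'$ with $n_N\le n$. By (P1)–(P3), $n_N\to n$ in $L^1$ as $N\to\infty$.

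Define $B_{\varepsilon,t}$, $z_{\varepsilon,t}$ and $E_{\varepsilon,t}$ around each retained centre, and put $\tilde u_\varepsilon=u_\varepsilon-\sum_tz_{\varepsilon,t}\in X$. We have $\varepsilon^2\sum_tB_{\varepsilon,t}\le CN$, so $\tilde u_\varepsilon\to u$ by (3) and (12). The tubes $D_{\rho(t)}(t)\times(0,L)$ have vanishing total volume, and on their union $\|e(\tilde u_\varepsilon)\|_p\to0$ by (12). Hence (4) and (5) give
$$F_\varepsilon(u_\varepsilon)\ge\int_\Omega f(e(\tilde u_\varepsilon))+\varepsilon^2\sum_tE_{\varepsilon,t}-o(1).\tag{19}$$
The liminf of the first term is at least $\bar F_0(u)$.

For the second, choose grids of squares $Q$ whose mesh tends to zero so slowly that $\sum_Q|\varepsilon^2N_Q-\mu_N(Q)|\to0$. Here $N_Q$ counts the retained centres in $Q$. Assign to these centres disjoint sets $Y_t\subset Q\cap\omega$ of $\mu_N$-measure $\min(\varepsilon^2,\mu_N(Q)/N_Q)$. The unassigned part of $\omega$ has vanishing $\mu_N$-measure. For continuous $\varphi$ on $\bar\Omega$, the triangle inequality and the bounded overlap give
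$$\limsup\sum_t\int_{Y_t}[u_\varepsilon-u(x',\cdot)]_{p,D_\varepsilon(t)}^p\,d\mu_N(x')\le C(N+\|n\|_\infty)\|u-\varphi\|_p^p.$$
The left side is therefore zero.

Set $E_\varepsilon(x')=E_{\varepsilon,t}$ and $B_\varepsilon(x')=B_{\varepsilon,t}$ on $Y_t$, and zero elsewhere. Along a subsequence, $\mu_N$-almost every $x'$ is eventually assigned and the integrand above tends to zero. Proposition 6 then gives, for every $\sigma>0$,
$$\liminf(E_\varepsilon+\sigma B_\varepsilon)(x')\ge H(u(x',\cdot))\qquad\mu_N\text{-a.e.}\tag{20}$$
By Fatou's lemma,
$$\liminf\varepsilon^2\sum_tE_{\varepsilon,t}+CN\sigma\ge\int_\omega H(u(x',\cdot))\,n_N\,dx'.$$
Let $\sigma\to0$ and then $N\to\infty$, using Fatou's lemma again. With (19), this proves $\lim F_\varepsilon(u_\varepsilon)\ge F(u)$.

## 5. The upper bound

Let $F''$ be the Γ-limsup of $F_\varepsilon$; it is lower semicontinuous in $L^p$. First take $u$ smooth on $\mathbb R^3$, vanishing near $\{x_3\le0\}$, with $\mathcal H(u)<\infty$.

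The function $t\mapsto H(u(t,\cdot))$ is continuous on $\bar\omega$. Indeed, if $\gamma<\infty$, then $H$ inherits from $c$ the bound
$$H(U+U')\le(1+\delta)H(U)+C_\delta\|U'\|_p^p.\tag{21}$$
If $\gamma=\infty$, then on its domain $H$ vanishes in regimes B and D. In regimes A and C it equals, respectively,
$$k\int_0^LG(\dot U_3,0)\qquad\text{and}\qquad\kappa\int_0^L\min_{a,\beta\in\mathbb R}G(a,e_3\times\ddot U+\beta e_3).\tag{22}$$

For $\gamma<\infty$, fix a cutoff $\psi_\varepsilon$ equal to $1$ on $D_r$ and $0$ outside $D_R$, with $\int|\nabla\psi_\varepsilon|^p\le C\varepsilon^2$. We take $\chi_{2r}$ if $p<2$ and the logarithmic cutoff if $p=2$.

### 5.1. One fiber

Let $H_\varepsilon(t)$ be the infimum of (13) with $u_\varepsilon=u(t+\cdot)+z_\varepsilon$, over all clamped $z_\varepsilon\in LD^p$ vanishing for $|x'|>R$.

**Proposition 7.** *If $t_\varepsilon\to t$ in $\bar\omega$, then $\limsup H_\varepsilon(t_\varepsilon)\le H(u(t,\cdot))$.*

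*Proof.* Put $U=u(t,\cdot)$ and $U_\varepsilon=u(t_\varepsilon,\cdot)$. By density, choose a nearly optimal profile for $H(U)$ that is smooth and vanishes near $0$. Put $v_\varepsilon=v$ if $\gamma<\infty$, and $v_\varepsilon=U_\varepsilon$ if $\gamma=\infty$.

*Inside the fiber.* Start from the rod field
$$v_\varepsilon+(e_3\times\dot v_\varepsilon+\theta e_3/r)\times x'$$
in regimes A, B and D, and from
$$v_\varepsilon+rwe_3+(e_3\times\dot v_\varepsilon+\Theta_3e_3)\times x'$$
in regime C. By (6), its strain on $D_r\times(0,L)$ is $M_{\dot Z}(x'/r)+o(1)$ in regime A and $r(M_{\dot Z}(x'/r)+o(1))$ in regime C. In regime B the strain is $O(r)$, at a cost $O(k_\varepsilon r^q)\to0$. In regime D it is zero.

In regimes A and C, partition $(0,L)$ into finitely many intervals $I$ on which $\dot Z$ is close to a constant $\xi_I$. Choose smooth, nearly optimal $z_I$ for $G(\xi_I)$. Then choose $\varphi_I\in C_c^\infty(I;[0,1])$ equal to $1$ outside a sufficiently small set. Add $r\sum_I\varphi_I(x_3)z_I(x/r)$ in regime A, and $r$ times this field in regime C.

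Call the resulting field $\phi_\varepsilon$. By periodic averaging and (4), its fiber energy in (13) has limsup at most $\mathcal G$ plus an arbitrarily small error.

*Joining to the matrix.* Put $b_\varepsilon=(v_\varepsilon-U_\varepsilon,\theta)$ and
$$y_\varepsilon=\phi_\varepsilon-u(t_\varepsilon+\cdot)-\ell_{b_\varepsilon}(x'/r).$$
On $D_r\times(0,L)$ we have $|y_\varepsilon|\le Cr$ and $|e(y_\varepsilon)|\le C$. Thus $\int|e(\chi_ry_\varepsilon)|^p=O(r^2)=o(\varepsilon^2)$. If $\gamma=\infty$, then $b_\varepsilon=0$, and $z_\varepsilon=\chi_ry_\varepsilon$ finishes the proof.

Let $\gamma<\infty$. Choose a new finite partition, constants $b_I$ and cutoffs $\varphi_I$ such that both $\sum1_Ib_I$ and $\sum\varphi_Ib_I$ are close to $b=(v-U,\theta)$ in $L^p$. When $p=2$, all angular components are zero.

For each $I$ there is a periodic field $W_I$, vanishing for $|x'|>R$ and equal to $\ell_{b_I}(x'/r)$ on $rS\times\mathbb R$, with
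$$\mathcal E(W_I)\le\varepsilon^2(\gamma c(b_I)+\delta)$$
for small $\varepsilon$. For $p<2$, dilate a fixed competitor by $r$. For $p=2$, dilate a competitor for $\operatorname{Cap}(b_I,r/R)$ by $R$, and use $|\log(r/R)|\sim|\log r|$.

Average over the vertical translates of $W_I$. By (3) and (4), some translate satisfies
$$\int f_\infty(e(\varphi_IW_I))\le|I|\,\mathcal E(W_I)+o(\varepsilon^2).$$
With $b_\varepsilon^*=b_\varepsilon-\sum\varphi_Ib_I$, set
$$z_\varepsilon=\chi_ry_\varepsilon+\sum_I\varphi_IW_I+\psi_\varepsilon\,\ell_{b_\varepsilon^*}(x'/r).$$
Then $u(t_\varepsilon+\cdot)+z_\varepsilon=\phi_\varepsilon$ on the fiber. The last summand satisfies $\int|e(\cdot)|^p\le C\varepsilon^2\|b_\varepsilon^*\|_p^p+O(R^2)$. By (4), the first term of (13) has limsup at most $\gamma\int c(b)$ plus an arbitrarily small error. ∎

### 5.2. Assembly

By compactness of $\bar\omega$ and continuity, Proposition 7 gives $H_\varepsilon(t)\le H(u(t,\cdot))+o(1)$ uniformly in $t$.

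Call a centre *good* if $d(t)\ge2R$, and *bad* otherwise. There are no bad centres if $\gamma=\infty$. Place a nearly optimal $z_{\varepsilon,t}$ at each good centre. Put $\Psi_\varepsilon=\max_{t\text{ bad}}\psi_\varepsilon(\cdot-t)$, with $\max\emptyset=0$, and
$$u_\varepsilon=(1-\Psi_\varepsilon)u+\sum_{t\text{ good}}z_{\varepsilon,t}.$$
By (P3), $\Psi_\varepsilon\to0$ in $W^{1,p}$. On bad fibers $u_\varepsilon=0$, at a total cost at most $Lk_\varepsilon g(0)\varepsilon^2\#\{\text{bad }t\}$. This tends to zero, because $g(0)=0$ when $k=\infty$.

Each good tube $D_R(t)\times(0,L)$ is disjoint from all other tubes. On it, $f(e(u_\varepsilon))\le(1+\delta)f_\infty(e(z_{\varepsilon,t}))+C_\delta$. The total volume of the tubes tends to zero, and $u_\varepsilon\to u$ by (3). Thus (P1) gives
$$F''(u)\le\int_\Omega f(e(u))+\mathcal H(u).\tag{23}$$

Suppose $\gamma<\infty$. By (21) and $n\in L^\infty$, $\mathcal H$ is finite and continuous on $L^p$. Our smooth fields are dense in $X$, by upward translation and approximation. So (23) holds on $X$, and taking lower semicontinuous envelopes gives $F''\le\bar F_0+\mathcal H$.

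Suppose $\gamma=\infty$. Outside the closed tubes, $u_\varepsilon=u$. For each fixed $\varepsilon$, cover almost all of this open set by small cubes and insert rescaled test fields from the definition of $Qf$. This changes $u_\varepsilon$ arbitrarily little in $L^p$ and leaves the tubes untouched. Hence (23) holds with $Qf$ in place of $f$.

Now let $u$ be arbitrary with $F(u)<\infty$, extended by zero to $x_3<0$. Since $\operatorname{ess\,inf}n>0$, we have $\partial_3u_3\in L^q$ in regime A, $u_3=0$ in B, $u_3=0$ and $\partial_3^2u\in L^q$ in C, and $u=0$ in D. Extend each component in $x'$ by Stein's operator, which is bounded on $W^{1,p}$, $L^p$ and $L^q$ and commutes with $\partial_3$. Then translate upward and mollify.

The resulting smooth fields obey the same constraints. They converge to $u$ in $W^{1,p}$, and the indicated derivatives converge in $L^q$. By (22), $F$ converges along them. Hence $F''\le F$.

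This proves Γ-convergence. The assertions about minimizers follow from equicoercivity, and Theorem 1 is proved. ∎

## 6. Complements

### 6.1. The fiber variables

Take the periodic array and $p>1$, and suppose $\mathcal C$ is convex. This is automatic if $p\ge2$ or $\gamma=\infty$, and it holds whenever $f_\infty$ is convex. Let $u_\varepsilon\to u$ with $F_\varepsilon(u_\varepsilon)\to F(u)<\infty$, as is the case for convergent almost minimizers.

On each periodicity cell let $\mathsf v_\varepsilon=(V_\varepsilon,r\Theta_{\varepsilon3})$, completed by $Z_\varepsilon$ in regime C. These fields are bounded in $L^p(\Omega)$ by Lemmas 1 and 2, applied on the inscribed discs. By (8), they agree with the cross-sectional averages of [B] up to normalization and $o(1)$.

**Proposition 8.** *If $\mathsf v$ is a weak cluster point of $\mathsf v_\varepsilon$, then $\mathsf v(x',\cdot)$ attains $H(u(x',\cdot))$ for almost every $x'$.*

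*Proof.* The set $\mathcal M(U)$ of minimizing profiles is convex and weakly compact in $L^p$. Suppose that $E_\varepsilon\to H(U)$ in Proposition 6. Its proof, with weak lower semicontinuity in (18), shows that all weak cluster points of the profiles lie in $\mathcal M(U)$. Their $W^{-1,p}$ distance to $\mathcal M(U)$ therefore tends to zero.

In §4.2 take the periodicity cells as the sets $Y_t$, and abbreviate $H=H(u(x',\cdot))$. By (19), $\limsup\int E_\varepsilon\le\int H$. By (20), $(H-E_\varepsilon-\sigma B_\varepsilon)_+\to0$ in $L^1$ for every $\sigma>0$. Since $B_\varepsilon$ is bounded in $L^1$, it follows that $E_\varepsilon\to H$ in $L^1$, and almost everywhere along a subsequence.

Using the bound on $B_\varepsilon$ again, the distance from $\mathsf v_\varepsilon(x',\cdot)$ to $\mathcal M(u(x',\cdot))$ tends to zero in measure. Pass to an almost everywhere convergent subsequence and apply Mazur's lemma. ∎

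### 6.2. Random fibers

Let $\gamma<\infty$ and $\mathcal P_\varepsilon=\omega\cap\varepsilon\Xi$, where $\Xi$ is a stationary ergodic simple point process of finite intensity $n$, for example a Poisson process. Then Theorem 1 holds almost surely.

Indeed, the ergodic theorem gives (P1). Apply it also to the points with more than $N$ points of $\Xi$ within distance $2$, and to the points with a neighbour within distance $1/N$. The intensities of these two processes tend to zero as $N\to\infty$, by dominated convergence. This gives (P2), and (P3) with $R=r^{3/4}$ for $p<2$ or $R=\varepsilon^2$ for $p=2$.

For $p=2$, (P3) cannot be replaced by the condition $\min d(t)\gg r$ used in [B, §4.1]. Take $f=g=|\cdot|^2$, $\kappa=\infty$ and $\gamma<\infty$. Replace each lattice point by two centres at distance $r^{3/4}$, so that $n=2$. Enclosing each pair in one fiber of radius $Cr^{3/4}$ increases the energy. Theorem 1 for the enlarged fibers gives
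$$F''(u)\le\int_\Omega|e(u)|^2+\tfrac43\gamma\int_\Omega c(-u),$$
whereas the formula with $n=2$ has coefficient $2\gamma$.

### 6.3. The planar formulas fail without convexity

*The capacity.* Let $f(M)=\delta|M|^2+(|M|^2-2M_{33}^2)_+$, and let $c_0$ be the density (1) for $|M|^2$. Planar fields have $e_{33}=0$, so the planar formula gives $(1+\delta)c_0$.

Add to a smooth planar competitor $z$ the field $j^{-1}\eta(jx_3)|e(z)|e_3$, where $\eta$ is a periodic sawtooth with slopes $\pm1$. The strain becomes $e(z)\pm|e(z)|e_3\otimes e_3+O(1/j)$. Thus $c\le2\delta c_0$, and the planar formula is wrong by an arbitrarily large factor.

*The fiber energy.* With $M^D$ the trace-free part of $M$, let
$$g(M)=|M^D|^2+(|M|^2-3)_++\big(|M|^2-(\operatorname{tr}M)^2+6\big)_+.$$
This function satisfies (E1) with $q=2$ and vanishes exactly at $\pm\mathrm{Id}$. It even satisfies $Qg=g$, because $\int|e(\varphi)|^2\ge\int(\operatorname{div}\varphi)^2$ for compactly supported $\varphi$. Theorem 2 gives $G(0)=0$. The planar formula gives a positive value at $\xi=0$, since all its competitors have $M_{33}=0$.
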